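# Rotation, freezing and the onset of order in the frustrated multidimensional Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $D$-dimensional Kuramoto model with matrix coupling, identical oscillators follow the dominant eigenvector of the coupling matrix. For non-zero natural frequencies and $D\ge3$ the picture has been largely conjectural. Here we prove three results for this case. At strong coupling the dominant eigenvalue selects the state in every dimension. We compute the modulus of the order parameter and determine when it oscillates at leading order. At weak coupling in odd dimensions, rotation is suppressed for all initial conditions and all times, provided the symmetric part of the coupling matrix is positive definite. Finally, we give a criterion for the nonlinear stability of incoherence, valid for any coupling matrix and sharp up to marginal cases. It shows that the largest real part of the eigenvalues does not determine the onset of synchronization.

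## I. Introduction

The Kuramoto model [1] is the standard description of synchronization among phase oscillators. Chandra, Girvan and Ott [2] studied its extension to vectors $\sigma$ on the unit sphere $S\subset\mathbb R^D$ and found that odd and even $D$ behave differently. Barioni and de Aguiar [3] replaced the coupling constant by a real matrix $K$, which acts as a generalized frustration. The equations are

$$\dot\sigma=W\sigma+h-(h\cdot\sigma)\sigma,\qquad h=Kp,\qquad p=\langle\sigma\rangle. \tag{1}$$

Each oscillator carries an antisymmetric matrix $W$ of natural frequencies, with distribution $G$. Brackets denote the average over the population, which may be finite or a continuum.

De Aguiar [4] analyzed Eq. (1) for $W=0$. He showed that the synchronized state associated with the eigenvalue of largest real part, $\lambda_M$, is linearly stable if $\lambda_M>0$. The state is static for a real eigenvalue and rotates for a complex one. For $W\ne0$ he made three proposals, supported by simulations and qualitative arguments, and left their derivation open:

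1. The modulus $|p|$ oscillates (an *active state*) unless the real and imaginary parts of the dominant eigenvector are orthogonal.
2. For odd $D$, a positive real eigenvalue suppresses rotation.
3. Synchronization sets in at $\lambda_M=0$ for odd $D$, and at a critical value of $\lambda_M$ for even $D$.

The Lorentzian case in $D=2$ is solved in [5,6]. Fariello and de Aguiar [6] also mapped $D=3,4$ numerically, and observed rotation for narrow distributions in $D=3$ despite a positive real eigenvalue. Rigorous work on non-identical oscillators on spheres shows that a small cluster forms, for scalar coupling [7] or small frustration [8]. For scalar coupling, the linear stability of incoherence is studied in [2,9,10]. Nonlinear stability (Landau damping) is known for $D=2$ [11,12]. We are not aware of a published counterpart for $D\ge3$.

**Outline and summary of results:**

Section II extends the main result of [4] from linear stability at $W=0$ to nonlinear stability with distributed frequencies, uniformly in the number of oscillators. It proves proposal 1 to leading order at strong coupling, and shows that proposal 2 fails there. Section III proves that rotation is suppressed at weak coupling when $K+K^T>0$. Section IV replaces proposal 3, which fails for both parities, by an exact criterion. Three calculations are left to the appendices. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

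## II. Strong coupling: static, rotating and active solutions

Let $\lambda=\lambda_1+i\lambda_2$ be an algebraically simple eigenvalue of $K$, with eigenvector $u$, $\lambda_1>0$ and $\lambda_2\ge0$. Assume that all eigenvalues other than $\lambda$ and $\lambda^*$ have smaller real part. Let $E$ be the line or plane spanned by $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$, and let $F$ be the complementary invariant subspace. Write $x=x_E+x_F$ and $\Sigma=E\cap S$.

**Theorem 1.** *There are $r,c,C>0$, depending only on $K$, such that the following holds for the coupling $kK$ in any dimension. Suppose that, outside a fraction $\eta$ of the population, $|W|\le R$ and $|\sigma(0)-w_0|\le r$ for a fixed $w_0\in\Sigma$. Suppose also that $\zeta=R/k+\eta\le r$.*

*(a) For all $t\ge0$, $\operatorname{dist}(p,\Sigma)\le C(\zeta+e^{-ckt})$. If $\lambda_2>0$, the angle $\theta$ of $p_E$ satisfies $\limsup_{t\to\infty}|\theta/(kt)-\lambda_2|\le C\zeta$.*

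*(b) Let $G$ be fixed, with the entries $W_{ij}$, $i<j$, uncorrelated and of unit variance. Let all oscillators start within $r$ of $w_0$, and put $v(t)=p_E/|p_E|$. Then*

$$\lim_{k\to\infty}\limsup_{t\to\infty}\big|k^2(1-|p|^2)-\Phi(v(t))\big|=0,$$

$$\Phi(v)=\Big(\int_0^\infty|e^{-sK}v|\,ds\Big)^2+(D-2)|K^{-1}v|^2, \tag{2}$$

*where $K^{-1}$ is the inverse of $K$ on $E$.*

*(c) For $\lambda_2>0$, $\Phi$ is constant on $\Sigma$ if and only if $u\cdot u=\sum_ju_j^2=0$.*

If $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ have equal length, as in [4], then $u\cdot u=0$ means that they are orthogonal.

### A. Stability

Rescale time by $k$, so that $W$ becomes $W/k$. Introduce a test particle $w$ with zero frequency, driven by the true field $h$, with $w(0)=w_0$. For $x=\sigma-w$, Eq. (1) gives

$$\frac{d}{dt}\frac{|x|^2}{2}=-\frac{w\cdot Wx}{k}-\Big(h\cdot w+\frac{h\cdot x}{2}\Big)|x|^2. \tag{3}$$

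Let $\Gamma$ be the set of oscillators satisfying the hypotheses, and let $d=\sup_\Gamma|x|$. Then $|p-w|\le d+2\eta$, so $e=h-Kw$ obeys $|e|\le C(d+\eta)$.

We use the linear lift familiar from Oja's flow [13]. The vector $z=w\exp\int_0^th\cdot w$ satisfies

$$\dot z=Kz+|z|e. \tag{4}$$

Choose an inner product, with norm $\|\cdot\|$, such that $K$ acts on $E$ as multiplication by $\lambda$ and $\|e^{tK}\|\le e^{(\lambda_1-\gamma)t}$ on $F$ for some $\gamma>0$. Put $\rho=\|z_F\|/\|z_E\|$, and let $\theta_z$ be the angle of $z_E$. While $\rho\le1$, Eq. (4) gives

$$\dot\rho\le-\gamma\rho+C|e|,\qquad \frac{d}{dt}\log\|z_E\|=\lambda_1+O(|e|),\qquad \dot\theta_z=\lambda_2+O(|e|). \tag{5}$$

Fix a small $r_0$ and consider the maximal interval on which $d+\eta\le r_0$. Since $\rho(0)=0$, we have $\rho<1$ there, so $|z|$ and $\|z_E\|$ are comparable. Using $\exp\int_s^th\cdot w=|z(t)|/|z(s)|$, we obtain

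$$\exp\Big[-\int_s^t\Big(h\cdot w+\frac{h\cdot x}2\Big)\Big]\le Ce^{-(\lambda_1-Cr_0)(t-s)}\le Ce^{-\lambda_1(t-s)/2}.$$

Equation (3) then yields, on $\Gamma$,

$$|x(t)|\le C\big(re^{-\lambda_1t/2}+|W|/k\big). \tag{6}$$

For small $r$ this gives $d+\eta<r_0$, so the interval is $[0,\infty)$. Hence $|e|\le C(re^{-\lambda_1t/2}+\zeta)$. Inserting this in Eq. (5) proves (a), because $\theta-\theta_z$ stays bounded.

### B. Active states

Since $\langle|W|^2\rangle<\infty$, we can choose $R=R(k)$ with $R/k\to0$ and $k^2\eta\to0$. The oscillators outside $\Gamma$ then contribute $o(k^{-2})$ to $1-|p|^2=\langle|x|^2\rangle-|\langle x\rangle|^2$.

Take $k_j\to\infty$ and any times $t_j$ with $e^{-\lambda_1t_j/4}\le1/k_j$. By Eqs. (5) and (6), along a subsequence $w(t_j+t)$ converges locally uniformly to $w_*=z_*/|z_*|$. Here $z_*=e^{tK}v$ and $v=\lim v(t_j)\in\Sigma$.

On $\Gamma$ we have $k_j|x|\le C(1+|W|)$ for times beyond $t_j/2$. For fixed $W$, every subsequential limit $\xi$ of $k_jx(t_j+t)$ is therefore bounded on $\mathbb R$, is orthogonal to $w_*$, and solves

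$$\dot\xi=Ww_*-(w_*\cdot Kw_*)\xi-(Kw_*\cdot\xi)w_*.$$

Suppose $\lambda_2>0$. Let $\nu(t)\in E$ be a continuous unit vector orthogonal to $w_*$, and let $\perp$ denote the component orthogonal to $E$. The number $\nu\cdot Ww_*$ is constant in time, and

$$\frac{d}{dt}\big(|z_*|\,\nu\cdot\xi\big)=|z_*|\,\nu\cdot Ww_*,\qquad \frac d{dt}\big(|z_*|\,\xi_\perp\big)=(Wz_*)_\perp.$$

Since $z_*\to0$ as $t\to-\infty$, the bounded solution is unique:

$$\nu\cdot\xi(0)=(\nu\cdot Wv)\int_0^\infty|e^{-sK}v|\,ds,\qquad \xi_\perp(0)=(WK^{-1}v)_\perp.$$

By uniqueness, the convergence is uniform in the initial position. Dominated convergence now shows that $k_j^2(1-|p(t_j)|^2)$ tends to the total variance of $\xi(0)$. For orthogonal vectors $a,b$ the variance of $a\cdot Wb$ is $|a|^2|b|^2$, and this gives Eq. (2). For real $\lambda$ the same argument gives $\xi=Wv/\lambda$, whose variance $(D-1)/\lambda^2$ again equals $\Phi$. This proves (b). Part (c) is proved in Appendix A.

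For $\lambda_2>0$ the vector $v(t)$ sweeps $\Sigma$ repeatedly, so

$$\limsup_{t\to\infty}|p|-\liminf_{t\to\infty}|p|=\frac{\max\Phi-\min\Phi}{2k^2}+o(k^{-2}).$$

Rotating and active states therefore exist in odd dimensions whatever the signs of the subdominant eigenvalues.

## III. Weak coupling in odd dimensions: suppression of rotation

From now on $G$ has a Schwartz density, for example a non-degenerate Gaussian with any mean. Write $W=QA(\omega)Q^T$, where $Q$ is orthogonal and $A$ is block diagonal with frequencies $\omega\in\mathbb R^m$, $m=\lfloor D/2\rfloor$. Weyl's integration formula [14] reads $dW=\mathcal J(\omega)\,d\omega\,dQ$. Here $\mathcal J$ is proportional to $\prod_{i<j}(\omega_i^2-\omega_j^2)^2$, with an extra factor $\prod_j\omega_j^2$ for odd $D$. Moreover,

$$e^{tW}=qq^T+\sum_{j,\pm}e^{\pm i\omega_jt}E_j^\pm(Q), \tag{7}$$

where the $E^\pm_j$ are spectral projectors and $q$ is a unit null vector of $W$. The term $qq^T$ is absent for even $D$. Each $\omega_j$ has a bounded density, and so does $q$.

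We take the coupling to be $\varepsilon K$ and use the slow time $\tau=\varepsilon t$. In this time the rotating solution of [4] has the fixed period $2\pi/\lambda_2$.

**Theorem 2.** *Let $D\ge3$ be odd and $K+K^T\ge2\kappa\mathbf 1$ with $\kappa>0$. There are $C,\varepsilon_0>0$ such that for $\varepsilon<\varepsilon_0$, every initial condition, every lag $L>0$ and every interval $I\subset[0,\infty)$ of length at least $\log(1/\varepsilon)$,*

$$\frac1{|I|}\int_I|p(\tau+L)-p(\tau)|\,d\tau\le C(1+L)\Big(\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\Big)^{1/2}. \tag{8}$$

*For each such $\varepsilon$, the bound also holds for all frequency distributions in a weak neighborhood of $G$. In particular it holds almost surely for all sufficiently large finite samples from $G$.*

The three-dimensional example of [4] has a block with eigenvalues $ae^{\pm i\alpha}$ and a real eigenvalue $b$. When $a\cos\alpha>0$, our hypothesis is exactly $b>0$, the condition under which suppression was observed there.

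### A. Averaged dynamics

Initial data are arbitrary, so we may consider a window $[0,T]$ starting at any time. Define

$$H(\tau)=\int_0^\tau h,\qquad \Psi(X)=\big\langle\log[\cosh(q\cdot X)+(q\cdot\sigma(0))\sinh(q\cdot X)]\big\rangle.$$

The function $\Psi$ is an averaged analogue of the hyperbolic potential used for identical oscillators in [15]. With $\beta=\operatorname{artanh}(q\cdot\sigma(0))\in[-\infty,\infty]$, put

$$P(\tau)=\nabla\Psi(H(\tau))=\langle q\tanh(q\cdot H+\beta)\rangle.$$

Appendix B shows that for $T\ge1$, uniformly in the initial data,

$$\int_0^T|p-P|\,d\tau\le C\sqrt\varepsilon\,e^{C_0T},\qquad C_0=2|K|+1. \tag{9}$$

We choose $T=\log(1/\varepsilon)/(4C_0)$, which makes the right side $C\varepsilon^{1/4}$.

### B. Freezing

The direction of the field changes only through oscillators that flip between $q$ and $-q$, which happens when $q\cdot H+\beta$ is near zero. We show that $H$ cannot return to earlier values, so that few oscillators keep flipping.

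First,

$$\frac{d}{d\tau}\Psi(H)=P\cdot Kp\ge\kappa|p|^2-|K|\,|p-P|.$$

Let $\ell(\tau)=\int_0^\tau|p|^2\le T$. Since $|\nabla\Psi|\le1$, for small $\varepsilon$ we get

$$|H(\tau)-H(s)|\ge\kappa|\ell(\tau)-\ell(s)|-1. \tag{10}$$

Next let $a=\operatorname{sech}^2(q\cdot H+\beta)$ and $\bar a=\langle a\rangle$. Then $|P'|\le|K|\,|p|\,\bar a$, and

$$a(\tau)a(s)\le16\,e^{-2|q\cdot(H(\tau)-H(s))|}.$$

The unknown shifts $\beta$ have dropped out. We average over $q$, as in Kaufman's proof of the projection theorem [16]. Since $q$ has a bounded density, $\langle e^{-2|q\cdot X|}\rangle\le C/(1+|X|)$. Together with Eq. (10), this gives

$$\langle a(\tau)a(s)\rangle\le\frac{C}{1+\kappa|\ell(\tau)-\ell(s)|}.$$

Set $Z=\int_0^T\bar a^2\,d\ell=\langle\int_0^T\bar a\,a\,d\ell\rangle$. The Cauchy–Schwarz inequality and $2\bar a(\tau)\bar a(s)\le\bar a(\tau)^2+\bar a(s)^2$ yield

$$Z^2\le C\iint\frac{\bar a(\tau)\bar a(s)\,d\ell(\tau)\,d\ell(s)}{1+\kappa|\ell(\tau)-\ell(s)|}\le CZ\log T.$$

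Therefore

$$\int_0^T|P'|^2\,d\tau\le C\log T,\qquad \int_0^T|P'|\,d\tau\le C\sqrt{T\log T}.$$

For $L\le T/2$ it follows that

$$\int_0^{T/2}|p(\tau+L)-p(\tau)|\,d\tau\le C\varepsilon^{1/4}+CL\sqrt{T\log T}. \tag{11}$$

Covering $I$ by such windows proves Eq. (8). For $L>T/2$, Eq. (8) is trivial because $|p|\le1$.

Finally, let $\tilde G$ be weakly close to $G$. At the start of each window, pair every oscillator of frequency $\tilde W$ with one at the same position and frequency $W$ distributed as $G$. Do this so that $\langle\min(1,|W-\tilde W|)\rangle$ is small. Gronwall's inequality bounds $|p-\tilde p|$ on the window by this quantity times a constant depending only on $\varepsilon$ and $K$. Hence Eq. (11) carries over, which completes the proof.

### C. The amplitude does not vanish

Freezing is not caused by a loss of order. Let $G$ be invariant under rotations, and let $\sigma(0)$ have a fixed law, independent of $W$, with $p(0)\ne0$. This includes starting on the rotating solution of [4]. By Eq. (9) and Gronwall's inequality, as $\varepsilon\to0$, $p$ converges in $L^1_{\rm loc}$ to $\nabla\Psi(H)$, where now

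$$H'=K\nabla\Psi(H),\qquad H(0)=0.$$

Here $q$ is uniform and $\beta$ is almost surely finite, so $\Psi$ is strictly convex. Dominated convergence gives $\nabla\Psi(X)-p_*X/|X|\to0$ as $|X|\to\infty$, with $p_*=\langle|q_1|\rangle$. Thus the only critical point of $\Psi$ is its minimum. It is not the origin, since $\nabla\Psi(0)=p(0)/D$.

Consequently $|\nabla\Psi|\ge c$ on $\{\Psi\ge0\}$, and $|H|\ge\Psi(H)\ge\kappa c^2\tau$. The limiting order parameter therefore has modulus tending to $p_*$, and it aligns with $H/|H|$, which turns at a rate $O(1/\tau)$. For $D=3$ we have $p_*=1/2$, the value found for scalar coupling in [2].

## IV. The onset of synchronization

We return to the coupling $K$, in any dimension $D\ge2$. Consider initial densities $G(W)+\varphi(W,\sigma)\ge0$ with $\int\varphi\,d\sigma=0$, where $d\sigma$ is the uniform probability measure on $S$. Fix an integer $n\ge4$ and put

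$$\|\varphi\|=\max_{|\alpha|\le n}\sup\,(1+|W|)^{D^2}|\partial_W^\alpha\varphi|.$$

Define

$$M(t)=\frac{D-1}{D}\langle e^{tW}\rangle,\qquad \chi(s)=\int_0^\infty e^{-st}M(t)\,dt,\qquad \Delta(s)=\det[\mathbf 1-\chi(s)K].$$

By Eq. (7), $M=\Pi+M_1$, where $M_1$ decays faster than any power. For even $D$, $\Pi=0$. For odd $D$, $\Pi=\frac{D-1}D\langle qq^T\rangle$ is positive definite. Thus $\chi$ extends continuously to $\mathrm{Re}\,s\ge0$, apart from a pole at $s=0$ when $D$ is odd.

**Theorem 3.** *(a) Suppose $\Delta(s)\ne0$ for $\mathrm{Re}\,s\ge0$. For odd $D$, replace the condition at $s=0$ by $\det K\neq0$. Then for all sufficiently small $\|\varphi\|$,*

$$|p(t)|\le C\|\varphi\|(1+t)^{-n}\qquad(t\ge0).$$

*(b) If $\Delta$ has a zero with $\mathrm{Re}\,s>0$, there are $c>0$ and perturbations with arbitrarily small $\|\varphi\|$ for which $\sup_t|p(t)|\ge c$.*

The proof follows the Volterra-equation strategy of [11,12,17]. The new points are the non-commuting frequencies and the undamped mode $q$.

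We use the Paley–Wiener–Gelfand theorem [18, Chs. 2 and 4]. Let a matrix kernel $N$ satisfy $\int_0^\infty(1+t)^j|N|<\infty$ for some $j\ge0$, and let its Laplace transform satisfy $\det[\mathbf 1-\hat N(s)]\ne0$ for $\mathrm{Re}\,s\ge0$. Then the solution of $p=f+N*p$ is $p=f+\mathcal R*f$, with $\int_0^\infty(1+t)^j|\mathcal R|<\infty$.

### A. An integral equation

The vector $y=e^{-tW}\sigma$ obeys $\dot y=(\mathbf 1-yy^T)e^{-tW}h$. Integrating and averaging gives the exact equation

$$p=f+MK*p,\qquad f(t)=\iint e^{tW}y_0\,\varphi\,dy_0\,dW-\int_0^tB(t,s)h(s)\,ds, \tag{12}$$

where $y_0$ is the initial position and

$$B(t,s)=\int e^{tW}Y(s,W)e^{-sW}dW,\qquad Y=\int\big[G\,(yy^T-y_0y_0^T)+\varphi\,yy^T\big]dy_0.$$

### B. Stability

Assume that $|p(t)|\le\delta(1+t)^{-n}$ on $[0,T]$, with $\delta\le1$, and put $\mu=\delta+\|\varphi\|$. Let $[Y]_j=\sum_{|\alpha|\le j}\iint|\partial_\omega^\alpha(\mathcal JY)|\,d\omega\,dQ$. Appendix C shows that

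$$[Y(s)]_2\le C\mu,\qquad [Y(s)]_n\le C\mu(1+s). \tag{13}$$

Insert Eq. (7) for the factor $e^{tW}$ in Eq. (12). This splits $f=f_0+f_1$ and $B=B_0(s)+B_1(t,s)$, where the index $0$ marks the part coming from $qq^T$.

Each term of $B_1$ is a Fourier transform in $\omega$, evaluated at a vector with one component of modulus at least $t-s$. Integration by parts gives $|B_1|\le C[Y(s)]_j(1+t-s)^{-j}$. We use $j=n$ for $s\le t/2$ and $j=2$ for $s>t/2$:

$$\int_0^t|B_1|\,|h|\,ds\le\frac{C\mu\delta}{(1+t)^n}\Big[\int_0^\infty\frac{ds}{(1+s)^{n-1}}+\int_0^\infty\frac{ds}{(1+s)^2}\Big].$$

The oscillating part of the first term of $f$ is $O(\|\varphi\|(1+t)^{-n})$, again by integration by parts. Also $|f_0(0)|\le C\|\varphi\|$ and $\dot f_0=-B_0h$. Altogether,

$$|f_1(t)|+|\dot f_0(t)|\le C(\|\varphi\|+\mu\delta)(1+t)^{-n}. \tag{14}$$

For even $D$, $f_0=0$ and the resolvent theorem applies directly to $N=MK$.

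For odd $D$, neither $M$ nor $f_0$ decays. We apply the filter $\mathcal Lg=g-e^{-t}*g$ to Eq. (12) and obtain

$$p=\mathcal Lf+N*p,\qquad N=e^{-t}(\mathbf 1+\Pi K)+(\mathcal LM_1)K.$$

This kernel decays faster than any power, and

$$\mathbf 1-\hat N(s)=\frac{s}{s+1}[\mathbf 1-\chi(s)K].$$

At $s=0$ this matrix equals $-\Pi K$, so it is invertible throughout $\mathrm{Re}\,s\ge0$. Since $\mathcal Lf_0=e^{-t}f_0(0)+e^{-t}*\dot f_0$, the forcing $\mathcal Lf$ obeys the bound in Eq. (14).

For both parities we conclude that

$$|p(t)|\le C_*(\|\varphi\|+\mu\delta)(1+t)^{-n}\quad\text{on }[0,T],$$

with $C_*$ independent of $T$ and $|p(0)|\le C_*\|\varphi\|$. Take $\delta=4C_*\|\varphi\|$. For small $\|\varphi\|$ the assumed bound improves by a factor of two, so by continuity it holds for all time. This proves (a).

### C. Instability

The zeros of $\Delta$ have bounded real parts, because $|\chi(s)|\le1/\mathrm{Re}\,s$. Choose a zero $s_0$, with $\gamma=\mathrm{Re}\,s_0>0$, such that no zero has real part $2\gamma$ or more. Let $v=\chi(s_0)Kv$ with $|v|=1$, taking $v$ real if $s_0$ is real. Set

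$$\varphi=\delta(D-1)\,G(W)\,\mathrm{Re}\big[\sigma\cdot(s_0-W)^{-1}Kv\big].$$

Then $\|\varphi\|=O(\delta)$, and $G+\varphi\ge0$ for small $\delta$. The function $p_L=\delta\,\mathrm{Re}(e^{s_0t}v)$ solves Eq. (12) with $B$ omitted.

While $|p|\le2\delta e^{\gamma t}$, we have $|y-y_0|\le C\delta e^{\gamma t}$ and hence $|B(t,s)|\le C\delta e^{\gamma s}$. The resolvent theorem, applied to $e^{-2\gamma t}MK$, gives $|p-p_L|\le C\delta^2e^{2\gamma t}$.

The assumed bound therefore persists until $\delta e^{\gamma t}$ reaches a small constant $\vartheta$ independent of $\delta$. At some time within a fixed distance before this, $|p_L|\ge\delta e^{\gamma t}/\sqrt2$. There $|p|\ge c\vartheta$, which proves (b).

### D. The role of dimensionality

Let the entries of $W$ be independent standard Gaussians. Then $\chi$ is a scalar. Its real part is positive for $\mathrm{Re}\,s>0$. On the imaginary axis its real part is a positive multiple of the density of the $\omega_j$, which vanishes only at $0$ and only for odd $D$. Hence

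$$\mathcal U=\{1/\chi(s):\mathrm{Re}\,s\ge0\}$$

is a closed subset of $\{\mathrm{Re}\,\lambda>0\}\cup\{0\}$. By Theorem 3, incoherence is nonlinearly stable when no eigenvalue of $K$ lies in $\mathcal U$. It is unstable when some eigenvalue equals $1/\chi(s)$ with $\mathrm{Re}\,s>0$.

For odd $D$, $\chi$ takes every positive value on $(0,\infty)$, so any positive real eigenvalue destabilizes incoherence. However, every non-zero imaginary number has a neighborhood disjoint from $\mathcal U$. So a matrix with eigenvalues $\lambda_1\pm i\lambda_2$ and $-1$ leaves incoherence stable if $\lambda_2\neq0$ and $\lambda_1>0$ is small, although $\lambda_M>0$. For $D=3$,

$$\chi(s)=\frac29\Big[\frac1s+2\int_0^\infty(1-t^2)e^{-t^2/2-st}dt\Big],\qquad \frac1{\chi(s)}=\frac92\big(s-2s^3+\sqrt{2\pi}\,s^4+\dots\big).$$

Setting $s=i\Omega$, we find that near the origin the threshold is

$$\lambda_1=\sqrt{2\pi}\,(2/9)^3\lambda_2^4\,[1+o(1)].$$

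For even $D$, $\chi$ is bounded, so all small eigenvalues are stable. On the other hand, $1/\chi(s)=Ds/(D-1)+O(1/|s|)$ for large $|s|$. There are therefore unstable eigenvalues with arbitrarily small real part, as in the Sakaguchi–Kuramoto model [19]. For neither parity is the onset determined by $\lambda_M$.

## V. Conclusions

The spectral selection rule found in [4] for identical oscillators survives distributed frequencies at strong coupling, in every dimension, and Eq. (2) gives the resulting active states. Suppression of rotation in odd dimensions depends on the strength of the coupling as well as on the signs of the eigenvalues. The three-dimensional matrix of [4] with $0<b<a\cos\alpha$ and $\sin\alpha\ne0$ satisfies the hypotheses of both Theorems 1 and 2. It sustains rotation when multiplied by a large constant and freezes when multiplied by a small one. The onset of order is governed by the full complex spectrum, through $\Delta(s)$.

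Several questions remain. Theorem 1 gives permanent rotation but not exact periodicity. Theorem 2 does not prove the convergence to the real eigenvector seen in [4] at intermediate coupling, and we do not claim that its rate is optimal. Theorem 3 is local and leaves out the marginal cases.

## Appendix A: Oscillations of the modulus

Write $z=\mathrm{Re}(e^{\lambda t}u)$, so that $z/|z|$ sweeps $\Sigma$. Then

$$|z|^2=e^{2\lambda_1t}S_0(t),\qquad S_0=\tfrac12\big[|u|^2+\mathrm{Re}(e^{2i\lambda_2t}\,u\cdot u)\big].$$

If $u\cdot u=0$, then $K$ acts on $E$ as a multiple of a rotation, and $\Phi=\lambda_1^{-2}+(D-2)|\lambda|^{-2}$.

Now let $u\cdot u\ne0$. Since $|u\cdot u|<|u|^2$, the function $S_0$ has two simple complex zeros per period. Suppose that $\Phi$ equals a constant $\Phi_0$, and put $J(t)=\int_{-\infty}^t|z|$. Then

$$J^2=\Phi_0|z|^2-(D-2)|K^{-1}z|^2=e^{2\lambda_1t}S_1(t),$$

where $S_1$ is a trigonometric polynomial of degree at most one in $2\lambda_2t$. The identity $\dot J=|z|$ becomes

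$$(\dot S_1+2\lambda_1S_1)^2=4S_0S_1.$$

All complex zeros of the left side have even order, so $S_1$ vanishes at both zeros of $S_0$. Thus $S_1$ is a multiple of $S_0$, and $J$ is a multiple of $\dot J$. Then $|z|$ is a pure exponential, which contradicts $u\cdot u\ne0$.

## Appendix B: The averaging estimate

For a function $\phi:[0,T]\to\mathbb R^D$ with $|\phi|\le C$, common to all oscillators, define

$$A_\phi(\tau)=\int_0^\tau e^{-sW/\varepsilon}(\mathbf 1-qq^T)\phi(s)\,ds.$$

By Eq. (7), $|A_\phi(\tau)|$ is at most a sum of moduli of the Fourier transform of $\phi1_{[0,\tau]}$ at the points $\pm\omega_j/\varepsilon$. The $\omega_j$ have bounded densities, so Plancherel's theorem gives

$$\langle|A_\phi(\tau)|^2\rangle\le C\varepsilon\tau. \tag{B1}$$

Let $y=e^{-\tau W/\varepsilon}\sigma$, so that $|y'|\le|K|$, and let $U=q\cdot\sigma=q\cdot y$. Take $\phi$ to be the unit vector along $p-\langle qU\rangle$. Integrating by parts,

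$$\int_0^T|p-\langle qU\rangle|\,d\tau=\Big\langle\int_0^TA_\phi'\cdot y\,d\tau\Big\rangle\le C\sqrt\varepsilon\,T^{3/2}. \tag{B2}$$

Next,

$$U'=(q\cdot h)(1-U^2)-(A_h'\cdot y)U.$$

The function $\bar U=\tanh(q\cdot H+\beta)$ solves the same equation without the last term, with the same initial value. Integrating that term by parts gives

$$|U-\bar U|(\tau)\le2|K|\int_0^\tau|U-\bar U|+|A_h(\tau)|+C\int_0^\tau|A_h|.$$

Averaging, and using Eq. (B1) and Gronwall's inequality, we get $\langle|U-\bar U|\rangle\le C\sqrt\varepsilon\,T^{3/2}e^{2|K|T}$. Since $P=\langle q\bar U\rangle$, this and Eq. (B2) imply Eq. (9).

## Appendix C: Derivatives with respect to the frequencies

Put $h_W=e^{-tW}h$, so that $\dot y=h_W-(h_W\cdot y)y$. Under the assumption of Section IV B,

$$|\partial_\omega^\alpha h_W|\le C\delta(1+t)^{|\alpha|-n},$$

and in particular $|y-y_0|\le C\delta$. We claim that

$$|\partial_\omega^\alpha y|\le C\delta(1+t)^{|\alpha|/n}\qquad(1\le|\alpha|\le n).$$

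We use induction on $l=|\alpha|$. The derivative $\partial^\alpha_\omega y$ starts at zero and satisfies a linear equation whose coefficient is bounded by the integrable function $2|h|$. Each source term contains $j\le l$ derivatives of $h_W$, multiplied by lower derivatives of $y$ of total order $l-j$. It is therefore at most

$$C\delta(1+t)^{j-n+(l-j)/n}\le C\delta(1+t)^{l/n-1},$$

because $j\le n$. Integration proves the claim.

For $l\le2$ the same induction has sources $O(\delta(1+t)^{2-n})$. These are integrable since $n\ge4$, so $|\partial^\alpha_\omega y|\le C\delta$ in that range. Finally, $\mathcal JG$ and $\mathcal J\varphi$ have integrable $\omega$-derivatives up to order $n$, the latter with norm $O(\|\varphi\|)$. Leibniz's rule now gives Eq. (13).

## References

1. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
2. S. Chandra, M. Girvan and E. Ott, Phys. Rev. X **9**, 011002 (2019).
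3. A. E. D. Barioni and M. A. M. de Aguiar, arXiv:2108.11777.
4. M. A. M. de Aguiar, *Generalized frustration in the multidimensional Kuramoto model*, arXiv:2301.00775.
5. G. L. Buzanello, A. E. D. Barioni and M. A. M. de Aguiar, arXiv:2206.12937.
6. R. Fariello and M. A. M. de Aguiar, arXiv:2310.18952.
7. J. Markdahl, D. Proverbio, L. Mi and J. Goncalves, Commun. Phys. **4**, 187 (2021).
8. S.-Y. Ha, M. Kang and H. Park, arXiv:2008.02991.
9. S. Chandra and E. Ott, arXiv:1902.05159.
10. W. Zou, S. He, D. V. Senthilkumar and J. Kurths, Phys. Rev. Lett. **130**, 107202 (2023).
11. B. Fernandez, D. Gérard-Varet and G. Giacomin, arXiv:1410.6006.
12. H. Dietert, J. Math. Pures Appl. **105**, 451 (2016).
13. D. Tsuzuki and K. Ohki, arXiv:2510.00801.
14. J. J. Duistermaat and J. A. C. Kolk, *Lie Groups* (Springer, 2000), Ch. 3.
15. M. Lipton, R. Mirollo and S. H. Strogatz, Chaos **31**, 093113 (2021).
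16. R. Kaufman, Mathematika **15**, 153 (1968).
17. E. Faou and F. Rousset, Arch. Ration. Mech. Anal. **219**, 887 (2016).
18. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990).
19. H. Sakaguchi and Y. Kuramoto, Prog. Theor. Phys. **76**, 576 (1986).
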